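# Dynamic jam in the three-dimensional Painlevé problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rod slipping in a plane on a sufficiently rough surface can be drawn, from an open set of initial conditions, to a point where the normal force takes the form $0/0$. This is *dynamic jam*. In $3D$ such points form the Génot–Brogliato (GB) manifold, near which the generic linearised dynamics is known. We treat the nonlinear problem for the slender rod, with no genericity assumption. We prove that every slipping motion ends in finite time, and we determine, for every point of the GB manifold, how many slipping orbits end there. It follows that jam has measure zero, whatever the coefficient of friction. In contrast, every rigid body with a non-singular inertia tensor jams from an open set of initial conditions once the coefficient of friction exceeds the Painlevé threshold.

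**AMS subject classifications.** 37N15, 70E18, 70F40, 74H20, 74H25

## 1. Introduction

Rigid body theory and Coulomb friction need not be compatible. Painlevé [11] found that the equations of a slipping body may have no solution (*inconsistency*) or several (*indeterminacy*) once the coefficient of friction $\mu$ exceeds a threshold $\mu_{\rm P}$.

The planar problem is well understood. Génot and Brogliato [5] showed that a slipping rod can reach the edge of the inconsistent region only at a singular point, where the normal force is $0/0$. Above a second threshold $\mu_{\rm C}>\mu_{\rm P}$, an open set of initial conditions reaches this point with unbounded force [5, 10]. Dynamic jam is a generic feature of planar systems [9, 13], and its regularisation by compliance is analysed in [8, 9].

Less is known in $3D$. Zhao *et al.* [14] derived the equations for a slender rod, and Champneys and Várkonyi [1] found that this rod can slip directly into the inconsistent region. The closest work to ours is that of Cheesman, Hogan and Kristiansen [2], who linearised the slipping dynamics about the GB manifold. Their main theorem lists the generic linear phase portraits at points where the slip velocity is not in the vertical plane of the rod. For a rising rod it identifies a separatrix between inconsistency and lift-off. The same authors later regularised the entry into the inconsistent region [3].

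That theorem is local, and it omits the non-hyperbolic points and the points at which planar jam takes place. So it does not decide the basic question: which slipping motions jam in $3D$, and are they typical? We answer this question for the rod, and we show that the rod is exceptional among rigid bodies.

The paper is arranged as follows. Section 2 contains the equations. In section 3 we prove that every slipping orbit ends in finite time (Theorem 3.1). Section 4 contains the main result, Theorem 4.3, which counts the slipping orbits ending at each point of the GB manifold. In section 5 we construct the nonlinear separatrix and prove that the jamming orbits fill a set of codimension one. In particular, almost every small $3D$ perturbation of a planar jam with unbounded force leads to inconsistency. In section 6 we prove that, for any body with a non-singular inertia tensor, the sharp threshold for an open set of jamming orbits is $\mu_{\rm P}$ itself.

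## 2. The Painlevé problem in $3D$

### 2.1. Equations of motion

We use the model and scalings of [2]. The mass, gravity and the distance from the tip to the centre of mass all equal $1$. The transverse moment of inertia is $1/\alpha$, and we put $k=1+\alpha$. Let $e_3$ point upwards, and let
$$n=(-\cos\theta\sin\psi,\ \cos\theta\cos\psi,\ \sin\theta)$$
point from the tip to the centre of mass. The tip has velocity $v=\eta e$, where $e=(\cos\beta,\sin\beta,0)$. We write
$$\varphi=\beta-\psi,\quad \Theta=\dot\theta,\quad \Psi=\dot\psi,\quad T=\tan\theta,\quad \omega^2=|\dot n|^2=\Theta^2+\Psi^2\cos^2\theta .$$
During slip the contact force is $Ff$, where $F$ is the normal force and $f=e_3-\mu e$. The Newton–Euler equations are
$$\dot v+\ddot n=Ff-e_3,\qquad \ddot n=-\alpha F\big(f-(f\cdot n)n\big)-\omega^2n. \tag{2.1}$$
The tip stays on the surface when $pF=q$, where
$$p=1+\alpha\cos^2\theta+\alpha\mu\sin\theta\cos\theta\sin\varphi,\qquad q=1-\omega^2\sin\theta .$$
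The free acceleration $b$ of [2] is $-q$. The rod lifts off when $q<0<p$, and it is inconsistent when $p<0<q$. The *slipping region* and the *GB manifold* are
$$\mathcal S=\{\eta,\ n_3,\ p,\ q>0\},\qquad \mathcal G=\{\eta,\ n_3>0,\ \ p=q=0\}.$$
A *slipping orbit* is a maximal solution in $\mathcal S$, with $F=q/p$.

Modulo horizontal translations and rotations about $e_3$, phase space has dimension five. Unless the rod is vertical, $x=(\eta,\varphi,\theta,\Theta,\Psi)$ are coordinates. Using $pF=q$, we can write (2.1) as $\dot x=X_0(x)+FX_1(x)$, namely $\dot\theta=\Theta$ and
$$\begin{aligned}
\dot\eta&=(1-kF)\cot\theta\sin\varphi-k\mu F, &\dot\Theta&=-\Psi^2\sin\theta\cos\theta-\alpha F(\cos\theta+\mu\sin\theta\sin\varphi),\\
\dot\varphi&=-\Psi+\eta^{-1}(1-kF)\cot\theta\cos\varphi,\quad &\dot\Psi&=2\Theta\Psi\tan\theta-\alpha\mu F\sec\theta\cos\varphi .
\end{aligned}\tag{2.2}$$

### 2.2. The equations for $p$ and $q$

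From (2.2),
$$\dot p=a-\kappa F,\qquad \dot q=c+dF, \tag{2.3}$$
where $p_\varphi=\alpha\mu\sin\theta\cos\theta\cos\varphi$ and
$$\begin{aligned}
\kappa&=k\alpha\mu\,\eta^{-1}\cos^2\theta\cos^2\varphi\ge0, & a&=p_\theta\Theta-p_\varphi\Psi+\kappa/k,\\
c&=-\omega^2\Theta\cos\theta, & d&=2p_\varphi\Psi+2(p-1)T\Theta .
\end{aligned}$$
Since $p=\cos^2\theta\,(T^2+\alpha\mu T\sin\varphi+k)$, we have $p_\theta=T-k/T$ on $p=0$. Hence
$$c=-\Theta/T,\qquad d=2p_\varphi\Psi-2T\Theta,\qquad a=\frac\kappa k+kc-\frac d2\qquad\text{on }\mathcal G. \tag{2.4}$$

The set $\mathcal G$ is non-empty exactly when $\mu\ge\mu_{\rm P}=2\sqrt k/\alpha$. At its points with $\cos\varphi=0$ we have $\varphi=-\pi/2$ and $T+k/T=\alpha\mu$. This equation has solutions $\theta_1\le\theta_2$ with $\tan^2\theta_1\le k\le\tan^2\theta_2$. The inequality $3\tan^2\theta_1<k$ is equivalent to $\mu>\mu_{\rm C}=\frac4\alpha\sqrt{k/3}$.

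Following [5], we introduce a time $s$ by $\mathrm dt=p\,\mathrm ds$, and denote $\mathrm d/\mathrm ds$ by a dash. Then $x'=pX_0+qX_1$ is analytic, and $\mathcal G$ consists of equilibria. The linearisation transverse to $\mathcal G$ is
$$K=\begin{pmatrix}a&-\kappa\\ c&d\end{pmatrix},$$
which is the matrix of [2] up to a positive factor and the change from $b$ to $q$. The normal force satisfies
$$F'=p\dot F=R(x,F):=\kappa F^2+(d-a)F+c. \tag{2.5}$$

## 3. How slipping ends

**Theorem 3.1.** *Let $\alpha,\mu>0$. Every slipping orbit ends at a finite time $t_*$, the impulse $\int^{t_*}F\,\mathrm dt$ is finite, and $(n,\dot n,v)$ has a limit as $t\to t_*$. Either $v=0$ in the limit, or $\eta>0$ and exactly one of the following holds there.*

1. *The rod is horizontal.*
2. *$q=0<p$ and $\dot n_3\ge0$. The rod lifts off if $\dot n_3>0$.*
3. *$p=0<q$ and $\cos\varphi\ne0$. The rod reaches inconsistency. The initial conditions with this fate form an open set.*
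4. *$p=q=0$. The rod jams.*

*Proof.* The energy $\frac12|v+\dot n|^2+\omega^2/(2\alpha)+n_3$ has derivative $-\mu\eta F$. So $v$ and $\dot n$ are bounded, and $\int\eta F\,\mathrm dt<\infty$. By (2.1),
$$\ddot n_3=F-1,\qquad |\dot v|+|\ddot n|\le C(1+F). \tag{3.1}$$
Hence $\int_0^tF=t+O(1)$. If $t_*<\infty$, the impulse is therefore finite and the state converges to a boundary point of $\mathcal S$.

Suppose that $t_*=\infty$. We first show that $\eta\to0$. If not, then $\eta(t_m)\ge2\delta>0$ for some $t_m\to\infty$. Define $h_m$ by $\int_{t_m}^{t_m+h_m}(1+F)\,\mathrm dt=\delta/C$. On these intervals $\eta\ge\delta$, so the impulse over them tends to zero and $h_m\to\delta/C$. A subsequence of $n(t_m+\cdot)$ then converges in $C^1$, on a fixed interval, to a solution of both $\ddot n=-\omega^2n$ and $\ddot n_3=-1$. The first equation makes $\omega$ constant. Then $\omega^2n_3=1$ makes $n_3$ constant, which contradicts the second.

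Next, (2.1) gives an identity that does not contain $F$:
$$\frac{\mathrm d}{\mathrm dt}\big(k\,n\times\dot n+\alpha\,n\times v\big)=\alpha\,e_3\times n+\alpha\,\dot n\times v .$$
Since $v\to0$, any sequence $n(t_m+\cdot)$ with $t_m\to\infty$ has a subsequence converging in $C^1_{\rm loc}(\mathbb R)$ to a solution of $k\,n\times\ddot n=\alpha\,e_3\times n$ with $n_3\ge0$. This solution satisfies
$$\ddot n_3=-\omega^2n_3-\tfrac\alpha k(1-n_3^2)\le0 .$$
A bounded concave function on $\mathbb R$ is constant, so the solution is $n\equiv e_3$. Along the original orbit we therefore have $n\to e_3$ and $\dot n\to0$. Then $F\to1$ and $\dot\eta\to-k\mu$, which is impossible as $\eta>0$. Thus $t_*<\infty$.

In case 2 the limit of $\dot q$ is $-\omega^2\dot n_3$, and this cannot be positive. In case 3 the endpoint is not an equilibrium of $x'=pX_0+qX_1$, so it is reached at a finite value of $s$. By (2.2), the set $\{p=0,\cos\varphi=0\}$ is invariant for this field. Hence $\cos\varphi\ne0$ and $p'=-\kappa q<0$ at the endpoint. The crossing is transverse, so it persists for nearby orbits. ∎

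## 4. Slipping orbits that reach the GB manifold

We use two standard facts about smooth vector fields, valid for any finite $r\ge2$.

* **(M1)** [7, 12] An equilibrium has a locally invariant $C^r$ centre-stable manifold, tangent to the generalised eigenspace of the eigenvalues with non-positive real part. It contains every forward orbit that stays in a sufficiently small neighbourhood.
* **(M2)** [4] Consider a manifold of equilibria with no transverse eigenvalue on the imaginary axis. The orbits converging to a given equilibrium form, locally, a manifold tangent to its stable eigenspace. These manifolds form a $C^r$ fibration.

**Lemma 4.1.** *Suppose that a slipping orbit ends at $x_*\in\mathcal G$, and that $R(x_*,\cdot)\not\equiv0$. Then $F$ has a limit $F_*\in[0,\infty]$. If $F_*=\infty$, then $\kappa(x_*)=0$. Otherwise $R(x_*,F_*)=0$ and $a-\kappa F_*\le0$ at $x_*$.*

*Proof.* As $x_*$ is an equilibrium, $s\to\infty$ along the orbit. By (2.5), a value that is not a root of $R(x_*,\cdot)$ can be crossed in only one direction for large $s$. So $F$ converges, and a finite limit is a root. If $\kappa(x_*)>0$ and $F\to\infty$, then (2.5) blows up at a finite $s$, which is a contradiction. Finally, $p'=p(a-\kappa F)$ and $p\to0$ give the inequality. ∎

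Note that $\nabla q$ has a non-zero component in $(\Theta,\Psi)$ on $\mathcal G$. So wherever $\nabla p\ne0$ there are local coordinates $(y,p,q)$, with $y\in\mathbb R^3$.

**Lemma 4.2.** *Let $x_*=(y_*,0,0)\in\mathcal G$ with $\nabla p\ne0$. Suppose that $R=0$, $\partial_FR>0$ and $a-\kappa F\le0$ at $(x_*,F_*)$. Then there is a $C^r$ function $H(y,p)$, with $H(y_*,0)=F_*$, that has the following properties.*

1. *Setting $F=H$ in (2.2) defines a $C^r$ flow in the time $t$ on the hypersurface $\Sigma=\{q=pH(y,p)\}$, including its points with $p=0$. This flow satisfies $p\dot F=R$.*
2. *A slipping orbit eventually lies in $\Sigma$ if $(x,F)$ converges along it to a point of $\mathcal G\times\mathbb R$ close enough to $(x_*,F_*)$.*

*Proof.* Blow up $\mathcal G$ by putting $q=Fp$. This gives
$$y'=p\,(X_0+FX_1)y,\qquad p'=p(a-\kappa F),\qquad F'=R .$$
At $(y_*,0,F_*)$ the eigenvalues are $0,0,0$, $a-\kappa F_*$ and $\partial_FR$. Only the last is positive, and its eigenvector is the $F$-axis. So the manifold in (M1) is a graph $F=H(y,p)$, and property 2 follows. On this graph the equations for $y$ and $p$ can be divided by $p$. Invariance gives $p\dot F=R$, and hence $\mathrm d(pF)/\mathrm dt=c+dF$. This proves property 1. ∎

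Where $\kappa>0$ and $D:=(a-d)^2-4\kappa c>0$, define
$$F_+=\frac{a-d+\sqrt D}{2\kappa},\qquad X_+=X_0+F_+X_1,\qquad \lambda=X_+p=\frac{a+d-\sqrt D}{2}.$$
Thus $F_+$ is the larger root of $R$, the vector field $X_+$ is analytic, and $\lambda$ is the smaller eigenvalue of $K$.

**Theorem 4.3.** *Let $\alpha>0$, $\mu\ge\mu_{\rm P}$ and $x_*\in\mathcal G$. All quantities below are evaluated at $x_*$.*

**(a)** *Suppose that $\cos\varphi\ne0$. A slipping orbit ends at $x_*$ if and only if $D>0$, $F_+\ge0$, and the sequence*
$$-\lambda=-X_+p,\quad X_+^2p,\quad -X_+^3p,\quad\dots \tag{4.1}$$
*has a first non-zero term, which is positive. This orbit is unique, and $F\to F_+$ along it.*

**(b)** *Suppose that $\cos\varphi=0$ and $\Theta\ne0$. For any $\Psi$, a slipping orbit ends at $x_*$ if and only if $\Theta>0$, $\theta=\theta_1$ and $\mu>\mu_{\rm C}$. In that case $F\to1/(k-3T^2)$ along exactly one such orbit. The others form a one-parameter family, along which $F\to\infty$.*

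**(c)** *Suppose that $\cos\varphi=\Theta=0$. Exactly one slipping orbit ends at $x_*$. Along it, $F$ tends to the unique root in $(0,\frac12)$ of*
$$P(F):=(3T^2-k)F^2+(4k+1)F-1 .$$

If $\Theta>0$ in (a), then $c<0$, so the conditions $D>0$ and $F_+>0$ hold automatically. The first term of (4.1) decides the matter whenever $\det K\ne0$. In (c) we have $K=0$, so linearisation gives no information. These points lie at the critical azimuthal velocities $|\Psi|=\Psi_1,\Psi_2$ found in [2].

We prove the three parts in turn. Orbits are taken to end at $t=0$, and we write $\tau=-t$.

### 4.1. The case $\cos\varphi\ne0$

Here $\kappa>0$ and $p_\varphi\ne0$. Suppose that an orbit ends at $x_*$. By Lemma 4.1, $F$ tends to a finite root $F_*\ge0$ with $a-\kappa F_*\le0$.

We claim that $\partial_FR>0$ at $(x_*,F_*)$. If not, then
$$d+\kappa F_*=(a-\kappa F_*)+\partial_FR\le0,\qquad c=\kappa F_*^2-F_*\,\partial_FR\ge\kappa F_*^2 .$$
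In particular $d\le0$. The last identity in (2.4) now gives
$$a\ge\kappa\,(k^{-1}+kF_*^2)>\kappa F_* ,$$
which is a contradiction. Hence $D>0$, $F_*=F_+\ge0$ and $\lambda\le0$.

Conversely, assume these three conditions. Let $x(t)$ be the solution through $x_*$ of the flow on $\Sigma$ given by Lemma 4.2. It is the only candidate for a slipping orbit ending at $x_*$. It is such an orbit exactly when $p>0$ and $F>0$ for small $t<0$.

Since $R=p\dot F=O(p)$ and $F_+$ is a simple root, we have $\dot x=X_+(x)+O(p(x))$. Let $\bar x(t)$ be the orbit of $X_+$ through $x_*$. Gronwall's inequality gives
$$|p(x(t))-p(\bar x(t))|\le C\int_t^0|p(x(t'))|\,\mathrm dt' .$$
If every term of (4.1) vanishes, then $p(\bar x)\equiv0$ by analyticity, and so $p(x)\equiv0$. Otherwise $p(\bar x(t))\sim X_+^mp\;t^m/m!$, where $m$ is the index of the first non-zero term, and $p(x(t))$ has the same asymptotics. So $p>0$ for small $t<0$ exactly when the sign condition in (a) holds.

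It remains to check that $F>0$, which is clear if $F_+>0$. If $F_+=0$, then $c=\Theta=0$ at $x_*$. From $c=-\omega^2\dot n_3$ and (3.1) we get $\dot c=\omega^2$ there. Dividing $p\dot F=R$ by $t$ and letting $t\to0$ gives $\lambda\dot F=\sqrt D\,\dot F+\omega^2$. Thus $\dot F(0)<0$, and $F>0$ for small $t<0$. This proves (a). ∎

### 4.2. The case $\cos\varphi=0$, $\Theta\ne0$

From now on $T=\tan\theta_*$. Put $\chi=\varphi+\pi/2$. By (2.2),
$$\mathrm d\chi/\mathrm d\tau=\Psi+O\big((1+F)|\chi|\big).$$
Since $F$ is integrable, Gronwall's inequality shows that any orbit ending at a point with $\cos\varphi=0$ satisfies
$$\chi=\Psi_*\tau+o(\tau). \tag{4.2}$$
At $x_*$ we have
$$\kappa=0,\qquad a=(T-k/T)\Theta_*,\qquad c=-\Theta_*/T,\qquad d=-2T\Theta_* .$$

Suppose that an orbit ends at $x_*$. If $\Theta_*<0$, then $\dot q>0$ near $x_*$, and $q$ cannot decrease to zero. So $\Theta_*>0$, and $q\ge|c|\tau/2$ for small $\tau$. By (4.2),
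$$p=(T-k/T)(\theta-\theta_*)+O(\tau^2),\qquad \theta-\theta_*\sim-\Theta_*\tau .$$
If $T^2>k$, then $p<0$. If $T^2=k$, then $F$ is not integrable. Hence $T^2<k$, $a<0$ and $p\sim|a|\tau$.

Suppose further that $3T^2\ge k$, which means that $d\le a$ at $x_*$. Then $\dot q\le dq/p\le-\frac34q/\tau$ for small $\tau$, so $q=O(\tau^{3/4})$. It follows that
$$F=O(\tau^{-1/4}),\qquad |x-x_*|=O(\tau^{3/4}),\qquad \kappa=O(\tau^2).$$
Now (2.5) gives $F'\le c(x_*)+O(\tau^{1/2})$. This is impossible, because $c(x_*)<0$, $F>0$ and $s\to\infty$. So the conditions in (b) are necessary.

Now let $\Theta_*>0$ and $3T^2<k$, so that $a<d<0$ and $c<0$. By Lemma 4.1, the possible limits of $F$ are $\infty$ and $c/(a-d)=1/(k-3T^2)$. At the finite value, $\partial_FR=d-a>0$ and $\dot p=a<0$. So Lemma 4.2 gives exactly one orbit with that limit.

Choose a neighbourhood $U$ of $x_*$ and constants $\varepsilon,F_1>0$ such that, for $x\in U$ and $F\ge F_1$,
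$$R>0,\qquad \dot p\le-\varepsilon,\qquad \dot q\le-\varepsilon F. \tag{4.3}$$
This is possible because $\kappa\ge0$. Consider a slipping orbit that starts close to $x_*$ with $F>F_1$. Along it $F$ increases, and its duration and impulse are $O(p+q)$. So it stays in $U$ and ends on $p=0$.

By (M2), the orbits that converge to $x_*$ in the time $s$ form a surface $W^s(x_*)$, on which $(p,q)$ are coordinates. The $X_1$-orbit through $x_*$ lies in $\{p=0,\cos\varphi=0\}$, and $q'=dq$ on it. So it coincides with the curve $p=0$ in $W^s(x_*)$, and this curve is invariant. Orbits in the sector $\{p>0,\ q>F_1p\}$ of $W^s(x_*)$ cannot cross it. They therefore slip until they end at $x_*$, with $F\to\infty$. This proves (b). ∎

### 4.3. The case $\cos\varphi=\Theta=0$

We have $P(0)<0<P(\frac12)$ and $P'>0$ on $[0,\frac12]$. Let $F_*$ be the root of $P$ in this interval. We first find the asymptotics of any orbit ending at $x_*$, and then we blow up $x_*$.

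Put $I(\tau)=\int_{-\tau}^0F\,\mathrm dt$ and $L(\tau)=\int_0^\tau I$. By (3.1),
$$\Theta\cos\theta=\tau-I,\qquad \sin\theta-\sin\theta_*=L-\tau^2/2 .$$
At $x_*$ we have $\Psi_*^2\cos^2\theta_*\sin\theta_*=1$ and $\alpha\mu T=T^2+k$. Taylor expansion and (4.2) then give
$$\begin{aligned}
p\sin\theta_*&=k\tau^2+(T^2-k)L+o\big((\tau+I)^2\big),\\
c\sin\theta_*&=I-\tau+o(\tau+I),\\
d\sin\theta_*&=2(k\tau+T^2I)+o(\tau+I).
\end{aligned}\tag{4.4}$$
Integrating $\mathrm dq/\mathrm d\tau=-c-dF$, we find
$$q\sin\theta_*=\tfrac12\tau^2-2k\tau I+(2k-1)L-T^2I^2+o\big((\tau+I)^2\big).$$
Since $q>0$ and $L\le\tau I$, this implies that $\limsup_{\tau\to0}I/\tau\le\frac12$.

Set $i=I/\tau$, $\ell=L/\tau^2$, $\sigma=\ln\tau$ and $\Pi=k+(T^2-k)\ell$. Then $i$ and $\ell$ are bounded, $\Pi\ge k/2$ for small $\tau$, and
$$i_\sigma=F-i,\qquad \ell_\sigma=i-2\ell,\qquad \Pi F=\tfrac12-2ki+(2k-1)\ell-T^2i^2+o(1).$$
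Without the $o(1)$ term, these equations have the constant solution $i=F=F_*$, $\ell=F_*/2$. Subtracting it gives
$$\Pi\,(F-F_*)=B_1(\ell-F_*/2)-B_2(i-F_*)+o(1),$$
where $B_1=2k-1-(T^2-k)F_*$ and $B_2=2k+T^2(i+F_*)$. With $B=2k+T^2F_*$, we have $B_2\ge B$ and $|B_1|<2B$.

Let $\delta=\limsup|i-F_*|$ as $\sigma\to-\infty$. A bounded solution of $u_\sigma=-\gamma(\sigma)(u-w(\sigma))$ with $\gamma\ge1$ satisfies $\limsup|u|\le\limsup|w|$ in this limit. Applied to $\ell$, this gives $\limsup|\ell-F_*/2|\le\delta/2$. Applied to $i$, it gives $\delta\le|B_1|\delta/(2B)$. Hence $\delta=0$, and
$$(i,\ell,F)\to(F_*,F_*/2,F_*). \tag{4.5}$$

For the blow-up, note that $\Psi_*\ne0$, so $(\eta,\chi,\theta,\Theta,q)$ are coordinates near $x_*$. Redefine $\tau=\chi/\Psi_*$, and introduce variables $i,\ell,Q$ by
$$\Theta\cos\theta_*=\tau(1-i),\qquad(\theta-\theta_*)\cos\theta_*=\tau^2(\ell-\tfrac12),\qquad q\sin\theta_*=\tau^2Q .$$
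Then $p\sin\theta_*=\tau^2(\Pi+O(\tau))$, and $c$ and $d$ are divisible by $\tau$. Also $\dot\tau=-1+O(\tau)$. With $\sigma=\ln|\tau|$ as time, (2.2) therefore becomes an analytic system near $\tau=0$, $\Pi>0$, in which $\tau_\sigma=\tau$. On $\tau=0$ we have $\eta_\sigma=0$, $F=Q/\Pi$ and, by the expansions (4.4),
$$Q_\sigma=1-i-2F(k+T^2i)-2Q .$$
Using $F$ in place of $Q$, the system on $\tau=0$ is
$$i_\sigma=F-i,\qquad \ell_\sigma=i-2\ell,\qquad \Pi F_\sigma=1-i-F\big(4k+(3T^2-k)i\big).$$

The point in (4.5) is an equilibrium for every $\eta$. One of its eigenvalues is $-2$. The $(i,F)$ block of the Jacobian has negative trace and determinant $P'(F_*)/\Pi>0$. So, as $\sigma$ decreases, this line of equilibria has three unstable directions and one stable direction, which is transverse to $\tau=0$. By (M2), exactly one orbit with $\tau>0$ converges to each equilibrium. It has $p,q>0$, so it is a slipping orbit. By (4.2) and (4.5), there is no other slipping orbit ending at $x_*$. This proves (c). ∎

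## 5. The separatrix and the size of the jam set

We can now give the nonlinear form of the separatrix in [2].

**Theorem 5.1.** *Let $x_*\in\mathcal G$ satisfy $\cos\varphi\ne0$, $\Theta\ne0$, $D>0$, $F_+>0$ and $\lambda<0$. Let $H$ be the function of Lemma 4.2. There are neighbourhoods $U_0\subset U$ of $x_*$ such that a slipping orbit starting in $U_0$*

1. *jams in $U$ if $F=H$;*
2. *reaches inconsistency in $U$ if $F>H$;*
3. *lifts off in $U$ if $F<H$ and $\Theta>0$;*
4. *leaves $U$, still slipping, if $F<H$ and $\Theta<0$.*

*Proof.* Take $U$ small. The sign of $F-H$ is preserved in $U$. By Theorem 4.3(a) and Lemma 4.2, an orbit that stays in $U$ and jams must have $F=H$.

If $F\ge H$, then $\dot p\le-\varepsilon(1+F)$ for some $\varepsilon>0$. The duration and the impulse are therefore $O(p)$. So the orbit stays in $U$ and ends on $p=0$. This gives statements 1 and 2.

If $F<H$, then $F$ is bounded, so the orbit can neither jam nor reach inconsistency in $U$. For $\Theta<0$, statement 4 now follows from Theorem 3.1. For $\Theta>0$, the left eigenvector of $K$ for $\lambda$ is $(1,\gamma)$, with $\gamma=-\kappa F_+/c>0$. Hence
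$$\frac{\mathrm d}{\mathrm dt}(p+\gamma q)\le\frac\lambda2(1+\gamma F)\quad\text{in }U. \tag{5.1}$$
Again the orbit stays in $U$, and so it lifts off. ∎

**Remark 5.2.** The other generic points with $\cos\varphi\ne0$ have no jamming orbits nearby, by Theorem 4.3(a). If $R(x_*,\cdot)$ has no root in $[0,\infty)$, then $F'\ge\varepsilon(1+F^2)$ near $x_*$. All nearby slipping orbits then reach inconsistency within a bounded time $s$. If $\Theta>0$ and $\lambda>0$, which is the unstable node of [2], then (5.1) holds with the inequality reversed. Orbits cannot enter $\mathcal S$ through $p=0<q$ or $q=0<p$, so every nearby slipping orbit emanates from $\mathcal G$. An open set of these orbits leaves the neighbourhood while still slipping, and there is no distinguished local separatrix.

Let $\mathcal J\subset\mathcal S$ be the set of initial conditions that jam.

**Theorem 5.3.** *Let $\alpha>0$ and $\mu\ge\mu_{\rm P}$.*

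1. *The set $\mathcal J$ lies in a countable union of $C^1$ submanifolds of dimension at most four. In particular, it has Lebesgue measure zero. For $\mu>\mu_{\rm P}$ it contains a four-dimensional submanifold.*
2. *Suppose that the orbit of $x_0$ jams with $F\to\infty$. Then almost every initial condition in some neighbourhood of $x_0$ reaches inconsistency.*

*Proof.* We go through the orbits listed in Theorem 4.3.

* Those in (a) and (b) with bounded force end on the hypersurfaces of Lemma 4.2. By Lindelöf's theorem, countably many of these suffice.
* Those in (b) with unbounded force end in the surfaces $W^s(x_*)$. Here $x_*$ ranges over a two-dimensional manifold, with coordinates $(\eta,\Psi)$. By (M2), the union of these surfaces is locally a four-dimensional manifold.
* Those in (c) end in two-dimensional manifolds, by section 4.3 and (M2).

Pulling these manifolds back by the flow, over all rational times, covers $\mathcal J$.

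For $\mu>\mu_{\rm P}$, take $x_*\in\mathcal G$ with $\cos\varphi\ne0$, $\Psi=0$ and $\Theta>0$. Then $c,d<0$, so $\lambda F_+=c+dF_+<0$. Theorem 5.1 provides a hypersurface in $\mathcal J$.

In statement 2, the endpoint $x_*$ is of type (b). The orbit of $x_0$ enters the open sector $F>F_1$ of (4.3) arbitrarily close to $x_*$, and so do the orbits of nearby points. All of them end on $p=0$. Those outside the null set $\mathcal J$ reach inconsistency. ∎

## 6. General rigid bodies

Consider now a rigid body whose only contact with the surface is a tip fixed in the body. We keep the scalings and the notation $n,e,f$, and put $j=e_3\times e$. The inertia tensor $J$ about the centre of mass is assumed to be positive definite. As for any mass distribution, its eigenvalues satisfy the triangle inequalities. Put $A=J^{-1}$, and let $\alpha_1\ge\alpha_2>0$ be the eigenvalues of the quadratic form $h\cdot Ah$ restricted to $n^\perp$.

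The angular velocity $\Omega$ and the tip velocity satisfy
$$\dot\Omega=A(J\Omega\times\Omega)+FA(f\times n),\qquad \dot v=F\,Wf+G(\Omega)-e_3,$$
where
$$Wh=h+n\times A(h\times n),\qquad G(\Omega)=|\Omega|^2n-(\Omega\cdot n)\Omega+n\times A(J\Omega\times\Omega).$$
The matrix $W$ is symmetric, with eigenvalues $1$, $1+\alpha_1$ and $1+\alpha_2$. Now $p=e_3\cdot Wf$ and $q=1-g(\Omega)$, where $g=e_3\cdot G$.

**Theorem 6.1.** *Let $\mu_{\rm P}=2\sqrt{1+\alpha_1}/\alpha_1$. If $\mu<\mu_{\rm P}$, then $p>0$ in every state, and there is no paradox. If $\mu>\mu_{\rm P}$, then a non-empty open set of slipping initial conditions jams in finite time with bounded normal force. Another such set reaches inconsistency.*

### 6.1. Conditions for jam

Equations (2.3) and (2.5) still hold, with new coefficients. Since $\eta\dot e=(j\cdot\dot v)j$, we have
$$\kappa=\frac\mu\eta(j\cdot We_3)(j\cdot Wf),\qquad a=a_0(\Omega)+O(1/\eta).$$
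Here $a_0(\Omega)$ is the derivative of $p$ when the body turns with angular velocity $\Omega$ and $e$ is held fixed. Along torque-free rotation, $g=-\ddot n_3$ and $c=\dddot n_3$. Finally, $d$ is minus the derivative of $g$ in the direction $A(f\times n)$. So $a_0$ and $d$ are linear in $\Omega$, $c$ is cubic, and none of the three depends on $\eta$.

**Lemma 6.2.** *Suppose that, for some orientation with $p=0$, there is an $\Omega$ with $g(\Omega)>0$ and either*
$$\text{(A)}\quad d<a_0<0<c,\qquad\text{or}\qquad\text{(B)}\quad \kappa<0,\quad a_0<d<0 .$$
*Then a non-empty open set of slipping initial conditions jams with bounded force.*

*Proof.* Scale $\Omega$ so that $g=1$, and take $\eta$ large. This gives a point $x_*\in\mathcal G$ at which $\nabla p$ and $\nabla q$ are independent. In case (A), $R(x_*,\cdot)$ has a root $F_*\approx c/(a_0-d)$, and $a-\kappa F_*\approx a_0$. In case (B), it has a root $F_*\sim(d-a_0)/|\kappa|$, and $a-\kappa F_*\approx d$. In both cases $F_*>0$, $\partial_FR<0$ and $a-\kappa F_*<0$.

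For small $\delta$, the open sector $|F-F_*|<\delta$ is therefore forward invariant near $x_*$, and $\dot p\le-\varepsilon<0$ in it. Orbits that start in the sector close to $x_*$ stay close to $x_*$. They reach $p=q=0$ within a time $p/\varepsilon$. ∎

Conditions (A) and (B) are $3D$ counterparts of the attracting planar cases in [9]. The task is to realise one of them for every body.

**Lemma 6.3.** *In every orientation,*
$$d(n)=-a_0(n)-\mu\det A\,|Jn|^2\,(n\cdot j). \tag{6.1}$$
*If $\theta>\pi/6$, then $g$ is positive definite on $n^\perp$.*

*Proof.* Put $h_0=e_3\times n$, $h_1=f\times n$ and $\Omega_i=Ah_i$. Then $p=1+h_0\cdot Ah_1$ and
$$g(\Omega)=n_3|\Omega|^2-(\Omega\cdot n)(\Omega\cdot e_3)+\Omega_0\cdot(J\Omega\times\Omega).$$
A rotation about $n$ fixes $h_0$ and $h_1$. So
$$a_0(n)=n\cdot(\Omega_1\times h_0)+n\cdot(\Omega_0\times h_1).$$
Differentiating $g$ at $\Omega=n$ in the direction $\Omega_1$ gives
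$$-d(n)=-\Omega_1\cdot(e_3-n_3n)+n\cdot(\Omega_0\times h_1)+Jn\cdot(\Omega_1\times\Omega_0).$$
Since $e_3-n_3n=n\times h_0$, the first two terms add up to $a_0(n)$. Also
$$\Omega_1\times\Omega_0=\det A\;J(h_1\times h_0),\qquad h_1\times h_0=\mu(n\cdot j)n .$$
This proves (6.1).

In principal axes, $A(J\Omega\times\Omega)$ has components $(J_2-J_3)J_1^{-1}\Omega^{(2)}\Omega^{(3)}$ and their cyclic permutations. The triangle inequalities bound its length by $|\Omega|^2/\sqrt3$. Hence $g\ge(\sin\theta-\cos\theta/\sqrt3)|\Omega|^2$ on $n^\perp$. ∎

### 6.2. Proof of Theorem 6.1

By Kantorovich's inequality [6], the angle between a vector and its image under $W$ has tangent at most $\alpha_1/(2\sqrt{1+\alpha_1})=1/\mu_{\rm P}$. So $p=e_3\cdot We_3-\mu\,e\cdot We_3$ is positive for $\mu<\mu_{\rm P}$.

Let $\mu>\mu_{\rm P}$. We shall verify (A) or (B), and also find an orientation with $p=0$ and $\kappa>0$. In such an orientation, with $\Omega=0$, we have $p'=-\kappa<0$. Nearby slipping orbits then reach inconsistency.

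*Case 1: $\alpha_1>\alpha_2$.* Orient the body so that $n=-\cos\theta\,e+\sin\theta\,e_3$, and so that $j$ is the eigenvector for $\alpha_1$ of the form on $n^\perp$. Then $p$ is the same as for a planar rod with $\alpha=\alpha_1$. Choose $\theta=\theta_2>\pi/4$, so that $p=0$ and $a_0(j)=p_\theta>0$. In this orientation $Wj=(1+\alpha_2)j$, and $W-(1+\alpha_2)$ is invertible on $j^\perp$.

Turn the body through the small rotation vector $\varepsilon\zeta$, where $\zeta\in j^\perp$. Reflection in $j^\perp$ shows that $p$ is even in $\varepsilon$. So a further turn of order $\varepsilon^2$ about $j$ restores $p=0$. For $h=e_3$ and $h=f$, the new orientation has
$$j\cdot Wh=\varepsilon\,(j\times\zeta)\cdot\big(W-(1+\alpha_2)\big)h+O(\varepsilon^2),$$
where $W$ on the right is unperturbed. These two linear forms in $\zeta$ are independent. So $\kappa<0$ for $\zeta$ in one open cone, and $\kappa>0$ in another.

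The quantities $n\cdot j$ and $a_0(n)$ vanish at $\varepsilon=0$, and their first-order terms are also independent linear forms in $\zeta$. Indeed, the first is $j\cdot(\zeta\times n)$, which is a non-zero form that vanishes at $\zeta=n$. The second does not vanish at $\zeta=n$, because a turn through $\varepsilon$ about $n$ gives $p=(1-\alpha_2/\alpha_1)\sin^2\varepsilon$. By (6.1),
$$a_0(j)d(n)-d(j)a_0(n)=-\big(a_0(j)+d(j)\big)a_0(n)-\mu\det A\,|Jn|^2a_0(j)\,(n\cdot j).$$
The first-order term of this determinant is therefore a non-zero form in $\zeta$. So there is an orientation with $p=0$, $\kappa<0$ and $\theta>\pi/4$ in which $a_0$ and $d$ are linearly independent forms in $\Omega$.

The plane $d=0$ meets $n^\perp$ in at least a line. By Lemma 6.3, $g>0$ on a non-empty open subset of this plane. Choose $\Omega$ in that subset with $a_0\ne0$, and reverse its sign if necessary so that $a_0<0$. A small perturbation of $\Omega$ gives (B).

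*Case 2: $\alpha_1=\alpha_2=\alpha$.* Now $W=kI_3-\alpha nn^{\mathsf T}$, as for the rod. So $p$ is the function of $(\theta,\varphi)$ in section 2, and $a_0=p_\theta\Theta-p_\varphi\Psi$. Choose $(\theta,\varphi)$ on $p=0$, close to $(\theta_2,-\pi/2)$, with $\cos\varphi>0$. Then $p_\theta>0$, $\kappa>0$ and $n\cdot j=\cos\theta\cos\varphi>0$. Since $a_0(n)=0$, (6.1) gives $d(n)<0$, however the body is turned about $n$.

Take
$$\Omega=n-\varepsilon\,(n\times e_3)/\cos\theta ,$$
for which $\Theta=-\varepsilon$ and $\Psi=0$. For small $\varepsilon>0$ we have $d<a_0<0$. To obtain (A), it remains to arrange that $g>0$ and $c>0$.

Suppose first that $n$ is a principal axis, with moment $J_n$. Then the body is a symmetric top. Torque-free rotation satisfies $\ddot n=-\omega^2n+S\,n\times\dot n$, where $S=\alpha J_n\,\Omega\cdot n$ is constant. Hence
$$g=\omega^2\sin\theta-S\Psi\cos^2\theta=\varepsilon^2\sin\theta>0,\qquad c=-(\omega^2+S^2)\Theta\cos\theta>0 .$$

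Otherwise, there is a right-handed body frame with third vector $n$ in which
$$A=\begin{pmatrix}\alpha&0&\nu\\0&\alpha&0\\ \nu&0&\alpha_3\end{pmatrix},\qquad \nu\ne0 .$$
Put $m=\alpha\alpha_3-\nu^2>0$, $\rho=\alpha\nu/m$ and $w=(\alpha^2+\nu^2)/m$. Let $z$ be the vector of components of $e_3$ in this frame, so that $n_3=z_3$ and $\dot z=z\times\Omega$. At $\Omega=n$ we have $J\Omega=(-\nu,0,\alpha)/m$. Euler's equations give $\dot\Omega=(0,\rho,0)$, and the first two components of $\ddot\Omega$ are $\rho(1-w)$ and $0$. Therefore
$$g(n)=-\ddot z_3=-\rho z_1,\qquad c(n)=\dddot z_3=\rho(1+w)z_2 .$$
As the body is turned about $n$, the point $(z_1,z_2)$ runs round a circle centred at the origin. So we can make both quantities positive, and they remain positive for small $\varepsilon$.

Thus (A) holds in Case 2, and Lemma 6.2 completes the proof. ∎

## 7. Conclusion

For the slender rod in $3D$, every slipping motion ends in finite time, and Theorem 4.3 lists all the motions that end on the GB manifold. At most one slipping orbit ends at any given point of this manifold, with one exception. When $\mu>\mu_{\rm C}$, the points with $\theta=\theta_1$, $\varphi=-\pi/2$ and $\Theta>0$ each attract a one-parameter family. The jamming orbits have measure zero for every $\mu$, and for $\mu>\mu_{\rm P}$ they have codimension exactly one. The open set of planar jams with unbounded force is surrounded by orbits that reach inconsistency.

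The obstruction to open sets of jam is the identity in (2.4), which is special to the rod. For any body with a non-singular inertia tensor, jam and inconsistency both occur on open sets throughout the range $\mu>\mu_{\rm P}$. Both the planar problem and the slender rod are therefore singular cases, and $\mu_{\rm C}$ is the threshold for open sets of jam only in the planar one.

We have not classified every point of the GB manifold for a general body. Nor have we continued the motion beyond jam, which requires a compliant contact model. The jams of Theorem 6.1 have bounded force, which suggests that the canard analysis in [9] is the place to start.

## References

[1] A. R. Champneys and P. L. Várkonyi, *The Painlevé paradox in contact mechanics*, IMA J. Appl. Math., 81 (2016), pp. 538–588.

[2] N. Cheesman, S. J. Hogan and K. U. Kristiansen, *The geometry of the Painlevé paradox*, SIAM J. Appl. Dyn. Syst., 21 (2022), pp. 1798–1831; arXiv:2110.14324.

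[3] N. Cheesman, S. J. Hogan and K. U. Kristiansen, *The Painlevé paradox in three dimensions: resolution with regularization*, Proc. R. Soc. A, 479 (2023).

[4] N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations, 31 (1979), pp. 53–98.

[5] F. Génot and B. Brogliato, *New results on Painlevé paradoxes*, Eur. J. Mech. A Solids, 18 (1999), pp. 653–677.

[6] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.

[7] A. Kelley, *The stable, center-stable, center, center-unstable, unstable manifolds*, J. Differential Equations, 3 (1967), pp. 546–570.

[8] K. U. Kristiansen and S. J. Hogan, *Le canard de Painlevé*, SIAM J. Appl. Dyn. Syst., 17 (2018); arXiv:1703.07665.

[9] A. Nordmark, P. L. Várkonyi and A. R. Champneys, *Dynamics beyond dynamic jam; unfolding the Painlevé paradox singularity*, SIAM J. Appl. Dyn. Syst., 17 (2018); arXiv:1707.08343.

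[10] Y. Or and E. Rimon, *Investigation of Painlevé's paradox and dynamic jamming during mechanism sliding motion*, Nonlinear Dynam., 67 (2012), pp. 1647–1668.

[11] P. Painlevé, *Sur les lois du frottement de glissement*, C. R. Acad. Sci. Paris, 121 (1895), pp. 112–115.

[12] A. Vanderbauwhede, *Centre manifolds, normal forms and elementary bifurcations*, Dynamics Reported, 2 (1989), pp. 89–169.

[13] P. L. Várkonyi, *Transitions and singularities during slip motion of rigid bodies*, European J. Appl. Math., 29 (2018); arXiv:1708.09690.

[14] Z. Zhao, C. Liu and B. Chen, *The Painlevé paradox studied at a 3D slender rod*, Multibody Syst. Dyn., 19 (2008), pp. 323–343.
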